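\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand\into{\int^{\infty}_{0}}
\newcommand\e{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Boundary Value Problems for the Focusing\\ Nonlinear Schr\"odinger Equation:\\
Periodic Data with Chaotic Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\vskip .2in

It is proved that a time-periodic Dirichlet condition does not force the solution of the
focusing nonlinear Schr\"odinger equation on the half line to become periodic for large time.
The boundary datum can be a sum of two exponentials of arbitrarily small amplitude, and the
initial datum is the profile of a single soliton. For a {\it fixed} boundary datum the
following is shown: (a) By varying the soliton one obtains Neumann values which consist of a
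periodic function and of an infinite train of pulses, at times that can be prescribed freely
subject to a sparseness condition. These solutions are not asymptotically periodic,
quasi-periodic, or almost periodic. (b) The number of Neumann values that can be
distinguished by time $T$ grows at least exponentially in $\sqrt T$.

\section{Introduction}

The purpose of this paper is to decide whether periodic forcing at the boundary must produce
an eventually periodic response in the problem
$$ iq_t+q_{xx}+2|q|^2q=0,\quad 0<x<\infty,\quad t>0, \eqno(1.1)$$
$$ q(x,0)=q_0(x),\qquad q(0,t)=g(t). \eqno(1.2)$$
The answer is negative, already for the following data.

(i) The boundary datum is a small harmonic signal with a weak, slow modulation,
$$ g(t)=\e e^{it}G(2\e t),\quad G(\tau)=1+\sigma P(\tau),\quad \e=\frac1N, \eqno(1.3)$$
where $N$ is a large odd integer, $\sigma>0$ is small, and $P$ is {\it any} $2\pi$-periodic
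trigonometric polynomial whose real part is not constant. Thus $g$ has period $2\pi N$. The
simplest example is $g(t)=\e e^{it}+\sigma\e e^{i(1+2\e)t}$.

(ii) The initial datum is a soliton profile compatible with $g$,
$$ q_0(x)=\frac{\eta e^{i(\nu x+\varphi_0)}}{\cosh\eta(x-x_0)},\qquad q_0(0)=g(0). \eqno(1.4)$$
These profiles are parametrised by the single complex number $p_0=q_0'(0)/q_0(0)$, through
$\nu=\im p_0$, $\eta=((\re p_0)^2+|g(0)|^2)^{1/2}$, $\eta\tanh\eta x_0=\re p_0$.

We use one result from PDE theory. For smooth $g$, and for $q_0\in H^2(0,\infty)$ with
$q_0(0)=g(0)$, equations (1.1), (1.2) have a unique global solution
$q\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$, and the map $q_0\mapsto q\in C([0,T];H^2)$ is
continuous for every $T$; see [2], and Theorems 1.1 and 1.4 of [3].

\paragraph{A. The Linear Case} \ \

In [1] Fokas extended his transform method [4] to the equation $iq_t+q_{xx}+u(x)q=0$ on the
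half line. An integral representation of $q$ contains a transform of the {\it unknown} Neumann
value $q_x(0,t)$. The global relation removes this transform by algebra, and what is left is a
formula suited to the limit $t\to\infty$. For example, if $u=0$, $q_0$ is a Schwartz function,
and $g$ is smooth and periodic with zero mean, then $q_x(0,t)$ approaches a periodic function
which does not depend on $q_0$ [6].

\paragraph{B. The Nonlinear Case} \ \

Equation (1.1) is the equation of [1] with the self-generated coefficient $u=2|q|^2$. There is
again a representation of the solution [7], but now the Neumann value cannot in general be
eliminated. For periodic $g$ the large $t$ form of $q_x(0,t)$ must therefore be known before
the representation can be used, and the basic results of the subject take this form as a
hypothesis. For $g\sim ae^{i\omega t}$, the parameters for which
$q_x(0,t)\sim ce^{i\omega t}$ is possible were found in [9], and the corresponding asymptotics
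of $q$ in [8], [9]. For the remaining parameters numerical experiments suggest Neumann values
of finite genus, which are quasi-periodic [10]. For general periodic $g$, Lenells and Fokas
[5], [6] obtained a necessary condition for, and a perturbative construction of, the limiting
Neumann value, assuming that it is periodic. An instability with respect to decaying
perturbations of the boundary datum is discussed in [11].

Whether the solution of (1.1) with decaying initial data and periodic Dirichlet data is
asymptotically periodic is stated as an open question in the recent review [12]. That review
also raises the broader issue of whether a boundary condition can make an equation with a Lax
pair chaotic; the evidence it presents is numerical, and concerns the sine-Gordon equation
[13]. Rigorous results on chaos are available for dissipative perturbations of (1.1) on the
circle [14], and, on long but finite time intervals, for some Hamiltonian PDEs on tori [15].
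In the present problem the equation is unperturbed, there is no damping, and the solution has
to be controlled for all time.

Our approach has two steps.

(a) {\it Reduce the global relation to an ODE, with errors that remain small for all time.}
We follow the Weyl function of the $x$-part of the Lax pair, whose time evolution is known to
be a M\"obius transformation, see [16]. We study it on a line in the complex plane along which
the evolution is dissipative, except at one point. At that point the evolution is a rotation
of the Riemann sphere, so we make the estimates in the chordal metric. The Neumann value is
then governed by a single pole of the Weyl function.

(b) {\it Construct irregular solutions of this ODE which survive the errors.} The ODE is a
complex version of the forced Morse oscillator. Exponential forces of this kind are familiar
from the formal theory of soliton interactions [17]. The solutions that we need are analogues
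of the oscillatory motions of Sitnikov and Moser in celestial mechanics [18], and they are
selected by a Melnikov function [19].

\paragraph{C. Organization of the Paper and Main Results} \ \

We call a sequence of integers $0=n_0<n_1<n_2<\cdots$ {\it admissible} if
$$ n_j-n_{j-1}\geq\frac1\sigma,\qquad \sum_{i=0}^{j-1}\frac1{\sqrt{n_j-n_i}}\leq\sqrt N,
\qquad j=1,2,\cdots. \eqno(1.5)$$
For instance, if $\sigma\leq1$ and $N\geq5$, then every sequence with
$n_j-n_{j-1}\geq j/\sigma$ is admissible. Indeed, in this case
$n_j-n_i\geq(j^2-i^2)/2\sigma$, so the sum is at most $\pi\sqrt{\sigma/2}$.

\paragraph{Theorem 1.1} There exist $\sigma_0>0$, $C>0$, $\theta\in[-\pi,\pi]$, depending only
on $P$, with the following property. Let $g$ be given by (1.3), where $0<\sigma\leq\sigma_0$
and $N\geq N_0(P,\sigma)$ is odd. Then there is a continuous function $c_b(t)$ of period
$2\pi N$, with $|c_b+g|\leq C\e^2$, such that for {\it every} admissible sequence one can find
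an initial datum (1.4) with $|p_0-1|\leq C\e$, and numbers
$$\tau_0=-1,\qquad |\tau_j-2\pi n_j-\theta|\leq\tfrac12,\quad j\geq1, \eqno(1.6)$$
for which the solution of (1.1), (1.2) satisfies, for all $t\geq0$,
$$ \left|q_x(0,t)-c_b(t)-\frac{4\e e^{it}}{1+\delta^2}\right|\leq\frac{C\sigma\e}{1+\delta},
\qquad \delta=\min_{j\geq0}|2\e t-\tau_j|. \eqno(1.7)$$

\vskip .1in

Thus the pulses are about four times as large as the periodic part of the response.

A function of $t$ is called asymptotically almost periodic if it is the sum of a Bohr almost
periodic function and of a function that tends to zero. This class contains the functions that
are asymptotically periodic with any period, or asymptotically quasi-periodic.

\paragraph{Corollary 1.2} Fix $g$ as in Theorem 1.1.

(a) For each of the uncountably many solutions of Theorem 1.1, the Neumann value is not
asymptotically almost periodic. Nor is the function $t\mapsto q(\cdot,t)\in C[0,X]$, for any
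$X>0$.

(b) There is $C_1>0$ such that for all large $T$ the disc $|p_0-1|\leq C\e$ contains at least
$\exp(C_1\sqrt T)$ points, any two of which give Neumann values that differ by at least $3\e$
somewhere in $[0,T]$. In particular, the Lipschitz constant of the map
$p_0\mapsto q_x(0,\cdot)\in C[0,T]$ on this disc grows faster than any power of $T$.

\vskip .1in

In section 2 we derive the global relation and construct $c_b$. Step (a) is carried out in
section 3, see Propositions 3.1 and 3.2. Step (b), and the proofs of the above results, are in
section 4. Section 5 discusses their scope. Two linear estimates are proved in the appendix.

We write $\la s\ra=1+|s|$, $\zeta=e^{i\pi/4}$, $c(t)=q_x(0,t)$, $\tau=2\e t$. We always assume
that $|G-1|\leq1/2$ and that $\e$ is sufficiently small. Except in Proposition 2.1, the
constants implied by $O$, $\lesssim$, $\asymp$ depend only on $P$. In particular they do not
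depend on $t$ or on the sequence $\{n_j\}$.

\section{The Global Relation and the Periodic Background}

(a) {\it The Riccati Form of the Lax Pair}

Let
$$ \mathcal T(s,M;g,c)=i\left[(s^2+2|g|^2)M-(sg+c)-(s\bar g-\bar c)M^2\right].$$
Equation (1.1) is the compatibility condition of
$$ m_x=sm-q-\bar qm^2,\qquad m_t=\mathcal T(s,m;q,q_x); \eqno(2.1)$$
the usual spectral parameter is $k=is/2$. More precisely, a direct computation shows that if
$q$ satisfies (1.1) and $m$ satisfies the first of equations (2.1), then
$$ (m_t-\mathcal T)_x=(s-2\bar qm)(m_t-\mathcal T). \eqno(2.2)$$
The profile (1.4) satisfies $(q_0'/q_0)'=-|q_0|^2$, and hence $m=q_0/(s-q_0'/q_0)$ solves the
first of equations (2.1) at $t=0$. Accordingly we define $M(s,t)$ by
$$ M_t=\mathcal T(s,M;g,c),\qquad M(s,0)=\frac{g(0)}{s-p_0}. \eqno(2.3)$$
This means that $M=\Psi_1/\Psi_2$, where
$$ \Psi_t=i\begin{pmatrix}s^2+2|g|^2&-sg-c\\ s\bar g-\bar c&0\end{pmatrix}\Psi,\qquad
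\Psi(s,0)=\begin{pmatrix}g(0)\\ s-p_0\end{pmatrix}. \eqno(2.4)$$
The functions $\Psi_1,\Psi_2$ are entire in $s$, continuous in $(s,t,p_0)$, and have no common
zeros.

If $s$ is imaginary, then $\mathcal T=a+ia'M+\bar aM^2$ with $a=-i(sg+c)$ and $a'$ real. Such a
vector field generates rotations of the Riemann sphere, so its flow preserves the chordal
distance
$$ d(U_1,U_2)=\frac{|U_1-U_2|}{\sqrt{(1+|U_1|^2)(1+|U_2|^2)}}. \eqno(2.5)$$

\vskip .2in
\noindent (b) {\it The Global Relation}

Let $s_*$ be an imaginary number with $|s_*|\leq1$, to be chosen in Proposition 2.3. Set
$$ \Gamma=\{s_*+\zeta y:\ y\in\mathbb R\},\qquad H=\{s:\ \re\zeta(s-s_*)>0\}.$$
Thus $H$ is the half-plane to the right of $\Gamma$. We use the global relation in the
following form.

\paragraph{Proposition 2.1} As $s\to\infty$ in $\overline H$, $M(s,t)$ tends to zero, uniformly
for bounded $t$ and $p_0$. Furthermore, for each $t$,
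$$ M(s,t)=\frac{g(t)}s+\frac{c(t)}{s^2}+o(s^{-2}),\quad s\to\infty,\quad s\in\Gamma. \eqno(2.6)$$

\paragraph{Proof} Let $|s|$ be large, and suppose first that $\re s\geq1/|s|$. The operator
$\mathcal Kf(x)=\int_x^\infty e^{s(x-x')}f(x')dx'$ maps $L^2$ to $H^1$, and
$\|\mathcal Kf\|_\infty\leq|s|^{1/2}\|f\|_2$. Also
$$\mathcal Kq=\frac qs+\frac{q_x+\mathcal Kq_{xx}}{s^2}=O(1/s).$$
Hence $m\mapsto\mathcal K(q+\bar qm^2)$ is a contraction of the ball
$\|m\|_\infty\leq|s|^{-3/4}$. Its fixed point solves the first of equations (2.1), and it
belongs to $C^1_t(H^1)$ by the implicit function theorem, since $q\in C^1_t(L^2)$. The function
$m_t-\mathcal T$ lies in $H^1$ and satisfies (2.2), whose nonzero solutions grow as
$x\to\infty$; therefore it vanishes. At $t=0$ the fixed point is $q_0/(s-q_0'/q_0)$. Thus
$M=m|_{x=0}$, and $|M|\leq|s|^{-3/4}$.

For the remaining large $s\in\overline H$ we have $\im s<0$ and $\re s<1/|s|$, so that
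$\re(is^2)\leq2$. The substitution $\Psi_1=s\Phi_1+g\Phi_2$, $\Psi_2=\bar g\Phi_1+s\Phi_2$
turns (2.4) into
$$ \Phi_t=\left[\mathrm{diag}(is^2,0)+\mathcal A(t)+O(1/s)\right]\Phi,\qquad
\Phi(0)=(0,1)^T+O(1/s),$$
where the matrix $\mathcal A$ is continuous in $(t,p_0)$ and independent of $s$. By Gronwall's
inequality $\Phi$ is bounded, and then so is $\partial_t\Phi_2$. Hence
$$\Phi_1=O(1/s)+\int_0^te^{is^2(t-t')}
\Big\{e^{\int_{t'}^t\mathcal A_{11}}\mathcal A_{12}(t')\Phi_2(t')\Big\}dt',$$
and the functions in braces are bounded and equicontinuous. By the Riemann--Lebesgue lemma
$\Phi_1\to0$ uniformly. It follows that $\Phi_2\to\exp\int_0^t\mathcal A_{22}\neq0$, and
$M\to0$.

Finally let $s\in\Gamma$ be large, and set $E=M-g/s$. Since $E$ is bounded, (2.3) gives
$$E_t=is^2E-ic+O(|s|^{-1}+|s||E|),\qquad E(0)=c(0)s^{-2}+O(s^{-3}).$$
On $\Gamma$ we have $is^2=-|s|^2(1+o(1))$. Thus $E=O(s^{-2})$, the error term is $O(1/s)$, and
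Duhamel's formula together with the continuity of $c$ yields (2.6). \hfill QED

\subsection{The Periodic Background}

We next construct a periodic solution of the Riccati equation which has no poles in $H$. The
recursion (2.10) below is the one solved as a formal power series in [6]. Let
$$ H'=\{\re(\zeta s)>-\sqrt\e/2\},\qquad S=\{|\re(\zeta s)|<\sqrt\e/2\}.$$
In this subsection $\omega$ ranges over the odd multiples of $\e$, and a bound for a periodic
function of $t$ is a bound for the sum of the moduli of its Fourier coefficients.

\paragraph{Proposition 2.2} There exist $c_b=\sum c_\omega e^{i\omega t}$ and
$M_b=\sum M_\omega(s)e^{i\omega t}$, with $M_b$ analytic in $H'$, such that
$\partial_tM_b=\mathcal T(s,M_b;g,c_b)$ and
$$ c_b=-g+O(\e^2),\qquad M_b=\frac g{s+1}+O(\e^2\la s\ra^{-2}),\quad s\in H', \eqno(2.7)$$
$$ M_b=\frac g{s+1}+\frac{g+c_b}{s^2}+O(\e^2|s|^{-3}),\quad s\in S,\quad |s|\geq\tfrac12.
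\eqno(2.8)$$

\paragraph{Proof} Since $N$ is odd, $g=\sum g_\omega e^{i\omega t}$, where
$\sum|g_\omega|\lesssim\e$ and only frequencies $\omega=1+O(\e)$ occur. Let $s_\omega$ be the
square root of $\omega$ on the positive real or the negative imaginary axis. Then
$\re(\zeta s_\omega)=|s_\omega|/\sqrt2$ and $|s_\omega|\geq\sqrt\e$. Hence
$|s+s_\omega|\geq|s_\omega|/5$ in $\overline{H'}$, and $|s-s_\omega|\geq|s_\omega|/5$ in
$\overline S$. By the triangle inequality, in these respective domains,
$$ |s\pm s_\omega|\gtrsim|s|+|s_\omega|\geq\sqrt\e\,\la s\ra. \eqno(2.9)$$
Put $F=2|g|^2M_b-(s\bar g-\bar c_b)M_b^2$. The Riccati equation reads
$(s^2-\omega)M_\omega=sg_\omega+c_\omega-F_\omega(s)$, and it holds provided that
$$ c_\omega=-s_\omega g_\omega+F_\omega(s_\omega),\qquad
M_\omega=\frac1{s+s_\omega}\left[g_\omega-\frac{F_\omega(s)-F_\omega(s_\omega)}{s-s_\omega}\right].
\eqno(2.10)$$
For $f$ analytic in $H'$ let $\|f\|=\sup_{H'}\la s\ra|f|$, and give the pair $(c_b,M_b)$ the
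norm $\sum(|c_\omega|+\|M_\omega\|)$. On a ball of radius $O(\e)$ we have
$\sum\|F_\omega\|\lesssim\e^3$, and $F$ has Lipschitz constant $O(\e^2)$. Multiply the
difference quotient in (2.10) by $s+1$ and apply the maximum principle in $H'$, using (2.9) on
the boundary. This shows that the quotient is $O(\e^{-1/2}\la s\ra^{-1}\|F_\omega\|)$, so its
contribution to $M_\omega$ is $O(\e^{-1}\la s\ra^{-2}\|F_\omega\|)$. Therefore (2.10) is a
contraction with constant $O(\e)$, and its fixed point satisfies (2.7).

For $s\in S$, $|s|\geq1/2$, write
$$M_\omega=\frac{g_\omega}{s+1}+\frac{g_\omega(1-s_\omega)}{(s+1)(s+s_\omega)}
+\frac{F_\omega(s_\omega)-F_\omega(s)}{s^2-\omega}.$$
By (2.9), $|s^2-\omega|\gtrsim|s|^2$ and
$|(s^2-\omega)^{-1}-s^{-2}|\lesssim|s_\omega||s|^{-3}$. Since
$|s_\omega F_\omega(s_\omega)|\leq\|F_\omega\|$, the last two terms equal
$(g_\omega+c_\omega)s^{-2}+O((\e|g_\omega|+\|F_\omega\|)|s|^{-3})$. This is (2.8). \hfill QED

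\vskip .1in

Let $\beta_b=s\bar g-\bar c_b$ and $B=2|g|^2-2\beta_bM_b$. Let $b(s)$ be the time average of
$B$, and define
$$ \Omega(s)=s^2+b(s),\qquad \Theta(s,t)=i\int_0^t(B-b)dt'.$$
The frequencies of $B$ are even multiples of $\e$, so (2.7) implies
$$ B,\ b=O(\e^3\la s\ra^{-1}),\qquad \Theta=O(\e^2\la s\ra^{-1}),\qquad s\in H'. \eqno(2.11)$$
We also set $w(y)=|y|/(1+y^2)$.

\paragraph{Proposition 2.3} (a) There is an imaginary $s_*=O(\e^{5/2})$ such that $\Omega(s_*)$
is real, and such that $\Lambda(y)=-i[\Omega(s_*+\zeta y)-\Omega(s_*)]$ satisfies
$$ \Lambda(y)=y^2(1+O(\e^2)),\qquad |\Lambda(y)-\Lambda(-y)|\lesssim\e y^2w(y),\qquad
y\in\mathbb R. \eqno(2.12)$$
(b) There is a function $\gamma(s,t)=O(\e\la s\ra^{-1})$, analytic for $s\in S$, such that the
M\"obius map
$$ \mu(s,t,R)=M_b+\frac{e^\Theta R}{1+\gamma R} \eqno(2.13)$$
takes the solutions of $R_t=i\Omega R$ to the solutions of $M_t=\mathcal T(s,M;g,c_b)$.

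\paragraph{Proof} (a) For imaginary $s\in S$ the Riccati equation gives
$\partial_t\log(1+|M_b|^2)=-\im B$, so $b(s)$ is real. At distance $\gtrsim\sqrt\e$ from
$\partial H'$, Cauchy's estimates give $b^{(j)}=O(\e^{3-j/2})$. Thus the real function
$\Omega(iu)=-u^2+b(iu)$ has a critical point $u_*=O(\e^{5/2})$, and we take $s_*=iu_*$. Then
$\Lambda(0)=\Lambda'(0)=0$, $\Lambda''=2+O(\e^2)$, $\Lambda'''=O(\e^{3/2})$. This proves the
first estimate, and the second for $|y|\leq1$. For $|y|\geq1$ use
$|\Lambda(y)-\Lambda(-y)|\leq4|s_*y|+O(\e^3)$.

(b) If $M_t=\mathcal T(s,M;g,c_b)$, then $e^\Theta/(M-M_b)$ satisfies the linear equation
$\gamma_t=-i\Omega\gamma+i\beta_be^\Theta$, and conversely. So we only need a particular
solution $\gamma$ of this equation, the general one being $\gamma+1/R$. We take
$\gamma_\omega=(\beta_be^\Theta)_\omega/(\Omega+\omega)$. By (2.9) and (2.11),
$|\Omega+\omega|\gtrsim|s|^2+|\omega|$ in $S$. Since $\beta_be^\Theta=(s+1)\bar g+O(\e^2)$, the
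bound for $\gamma$ follows. \hfill QED

\vskip .1in

From now on $s_*$ has this value, and $\mu_y(R)=\mu(s_*+\zeta y,t,R)$. For $|R|\leq2$ and
$s\in S$ we have $\mu=R+O(\e\la s\ra^{-1})$. Cauchy's estimates in $s$ therefore give
$$ |\mu_y-\mu_0|\lesssim\sqrt\e\min(|y|,1),\qquad |\mu_y-\mu_{-y}|\lesssim\sqrt\e\,w(y).
\eqno(2.14)$$
For $|R|\leq1$ the same two bounds hold for the $R$-derivatives of $\mu$, and for the factor
$e^\Theta/(1+\gamma R)$.

\section{The Motion of the Pole}

Fix an admissible sequence, and define
$$ \ell(\tau)=1+\min_{j\geq0}|\tau-2\pi n_j|,\qquad v=c-c_b,\qquad D=M-M_b.$$
In formulas involving $t$, $\ell$ stands for $\ell(2\e t)$. Let $p_0$ be close to $1$, and
suppose that for $0\leq t\leq T$,
$$ \sup_\Gamma|M|<\tfrac14,\qquad |v|<1. \eqno(3.1)$$
Then $\Psi_2$ has no zeros on $\Gamma$, and by Proposition 2.1 it has none near infinity in
$\overline H$. By the argument principle the number of its zeros in $H$ does not change. Hence
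$M$ has exactly one pole $p(t)$ in $H$. This pole is simple, its residue $\rho(t)$ is not zero,
and $p,\rho$ are $C^1$. We suppose in addition that for $0\leq t\leq T$,
$$ |p-1|<2A\e,\qquad |\rho|<2A\e\,\ell^{-2}. \eqno(3.2)$$
Here $A\geq3$ is a constant, which will be fixed in section 4 in terms of $P$ alone. We denote
by $D^\circ(t)$ the value of $D-\rho/(s-p)$ at $s=p$.

\paragraph{Proposition 3.1} Assume (3.1), (3.2). Then for $0\leq t\leq T$, with constants
independent of $T$,
$$ \sup_\Gamma|M|\lesssim\sqrt\e,\qquad |v-2\rho|\lesssim\frac{\e^{3/2}}\ell,\qquad
|D^\circ|\lesssim\frac\e\ell. \eqno(3.3)$$

\paragraph{Proof} We regard functions on $\Gamma$ as functions of $y$, and we set
$$ \Delta(y,t)=D(y,t)-D(-y,t),\qquad J_1=\into y|\Delta|dy,\qquad
J_0=\into\frac{|\Delta|}ydy.$$

\noindent (a) {\it Cauchy's theorem.} By (2.6) and (2.8), $s^2D\to v$ at both ends of $\Gamma$.
Since $D$ is analytic and bounded near infinity in $\overline H$, the Phragm\'en--Lindel\"of
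theorem implies that $s^2D\to v$ uniformly in $\overline H$. Put $\xi=s-s_*$ and
$\xi_0=p-s_*$. We integrate $D$ around $H$ against the three {\it odd} kernels $\xi$, $1/\xi$,
$\xi/(\xi^2-\xi_0^2)$, taking principal values. This gives
\begin{gather*}
v=2\xi_0\rho+\frac1\pi\into y\Delta dy,\qquad
D(s_*)=-\frac{2\rho}{\xi_0}+\frac i\pi\into\frac\Delta ydy,\\
D^\circ=-\frac\rho{2\xi_0}-\frac1\pi\into\frac{y\Delta dy}{iy^2-\xi_0^2}.
\end{gather*}
Hence
$$ |v-2\xi_0\rho|\leq J_1,\qquad |D(s_*)|\lesssim|\rho|+J_0,\qquad
|D^\circ|\lesssim|\rho|+J_1. \eqno(3.4)$$

\noindent (b) {\it The evolution on $\Gamma$.} Define $R(y,t)$ and $U(y,t)$ by $M=\mu_y(R)$ and
$U=\mu_0(R)$. By (3.1), $|R|,|U|\leq0.3$. Also $|D|\asymp|R|$, by (2.13). Primes on $\mu_y$
will denote derivatives with respect to $R$. Replacing $c_b$ by $c$ adds the term
$i(\bar vM^2-v)$ to $\mathcal T$, so Proposition 2.3 gives
$$ R_t=\big(i\Omega(s_*)-\Lambda(y)\big)R+X_y(R),\qquad
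X_y=\frac{i(\bar v\mu_y^2-v)}{\mu_y'}=O(|v|). \eqno(3.5)$$
Applying $\mu_0$ we find
$$ U_t=\mathcal T(s_*,U;g,c)-\Lambda(y)Y(U)+E_y(U), \eqno(3.6)$$
where $Y=R\mu_0'(R)$ and $E_y=\mu_0'(X_y-X_0)$ are regarded as functions of $U=\mu_0(R)$. On
the disc $|U|\leq1/2$ we have $Y=U+O(\e)$, $\partial_UY=1+O(\e)$, and, by (2.14),
$$ |E_y|+|\partial_UE_y|\lesssim\sqrt\e\min(|y|,1)|v|,\qquad
|E_y-E_{-y}|\lesssim\sqrt\e\,w|v|. \eqno(3.7)$$

Let $y_1=y$, and let $y_2$ be either $-y$ or $0$. Put $U_j=U(y_j,t)$,
$Q_j=-\Lambda(y_j)Y(U_j)+E_{y_j}(U_j)$, and $d=d(U_1,U_2)$. The first term on the right of
(3.6) is the {\it same} infinitesimal rotation for all $y$, so it does not affect $d$.
Therefore, wherever $d\neq0$,
$$ \frac{d_t}d\leq\re\frac{Q_1-Q_2}{U_1-U_2}+|U_1Q_1|+|U_2Q_2|.$$
We split
\begin{multline*}
Q_1-Q_2=-\Lambda(y)\big[Y(U_1)-Y(U_2)\big]-\big[\Lambda(y)-\Lambda(y_2)\big]Y(U_2)\\
+\big[E_y(U_1)-E_y(U_2)\big]+(E_y-E_{y_2})(U_2).
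\end{multline*}
The first term contributes $-y^2(1+O(\e))$ to $d_t/d$, while
$|U_j\Lambda(y_j)Y(U_j)|\leq y^2/10$. Hence, for almost every $t$,
\begin{multline}
d_t\leq-\tfrac34y^2d+C\sqrt\e\min(|y|,1)|v|\,d\\
+C|\Lambda(y)-\Lambda(y_2)|\,|R(y_2)|+|(E_y-E_{y_2})(U_2)|. \tag{3.8}
\end{multline}

\noindent (c) {\it The odd part.} Define
$$ \Pi(y,t)=\e\la y\ra^{-2}e^{-y^2t/2}+\int_0^te^{-y^2(t-t')/2}|v(t')|dt'.$$
We claim that
$$ |D|\lesssim\Pi,\qquad |\Delta|\lesssim\sqrt\e\,w\,\Pi. \eqno(3.9)$$
At $t=0$,
$$ D=\frac{2g(0)}{s^2-1}+\tilde D,\qquad
\tilde D=\frac{g(0)(p_0-1)}{(s-p_0)(s-1)}-\left(M_b-\frac{g(0)}{s+1}\right).$$
By (2.7) and (2.8), $\tilde D=O(\e^2\la s\ra^{-2})$ in $S$, and for $|s|\geq1/2$ it equals
$as^{-2}+O(\e^2|s|^{-3})$ with a constant $a=O(\e^2)$. Thus $\tilde D(y)-\tilde D(-y)$ is
$O(\e^{3/2}|y|)$ for $|y|\leq1$, by Cauchy's estimate, and $O(\e^2|y|^{-3})$ for $|y|\geq1$.
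The first term of $D$ is even in $s$, so it contributes $O(\e|s_*|w\la y\ra^{-2})$ to $\Delta$.
This proves (3.9) at $t=0$.

For $t>0$, the first estimate in (3.9) follows from (3.5), because $\Omega(s_*)$ is real and
$\re\Lambda\geq y^2/2$. For the second take $y_2=-y$. By (2.13) and (2.14),
$$ |\Delta|\lesssim d+\sqrt\e\,w\Pi,\qquad d\lesssim|\Delta|+\sqrt\e\,w\Pi,$$
so it suffices to estimate $d$. The second term on the right of (3.8) is $O(\sqrt\e\,w|v|)$ if
$|y|\leq1$, since $d\leq1$. It is at most $y^2d/12$ if $|y|\geq1$, since $|v|<1$. Using (2.12)
and (3.7) we obtain
$$ d_t\leq-\tfrac23y^2d+C\sqrt\e\,w\,(y^2\Pi+|v|).$$
Since $\Pi(y,t')\leq e^{y^2(t-t')/2}\Pi(y,t)$ for $t'\leq t$, integration gives
$d\lesssim\sqrt\e\,w\Pi$. This proves (3.9).

\vskip .1in
\noindent (d) {\it The effect of the earlier pulses.} Let $K_0(t)=\la t\ra^{-1/2}$ and
$K_1(t)=t^{-1/2}\la t\ra^{-1}$, and let $*$ denote convolution over $[0,t]$. Integrating (3.9)
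with respect to $y$,
$$ J_0\lesssim\e^{3/2}+\sqrt\e\,K_0*|v|,\qquad
J_1\lesssim\e^{3/2}\la t\ra^{-3/2}+\sqrt\e\,K_1*|v|. \eqno(3.10)$$
In particular $J_1$ is bounded. We insert $|v|\leq3|\rho|+J_1$ and iterate, using
$K_1*K_1\lesssim K_1$ and $K_1*\la t\ra^{-3/2}\lesssim\la t\ra^{-3/2}$. The result is
$$ J_1\lesssim\e^{3/2}\la t\ra^{-3/2}+\sqrt\e\,K_1*|\rho|. \eqno(3.11)$$

Let $2\pi n_j\leq\tau<2\pi n_{j+1}$. For $0\leq\tau'\leq\tau$ we have
$\ell(\tau')^{-2}\leq\sum_{i\leq j+1}\la\tau'-2\pi n_i\ra^{-2}$. Also
$\int|\tau-\tau'|^{-1/2}\la\tau'-a\ra^{-2}d\tau'\lesssim\la\tau-a\ra^{-1/2}$ for every real
$a$. Hence (3.2) and (1.5) give
$$ K_0*|\rho|\lesssim\sqrt\e\int_0^\tau\frac{d\tau'}{\sqrt{\tau-\tau'}\,\ell(\tau')^2}
\lesssim\sqrt\e\Big(2+\sum_{i<j}\frac1{\sqrt{n_j-n_i}}\Big)\lesssim1. \eqno(3.12)$$
Now split the integral $K_1*|\rho|$ at $t-t'=\ell/4\e$. On the recent part
$\ell(2\e t')\geq\ell/2$, so this part is $O(\e\ell^{-2})$. On the remaining part
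$K_1\lesssim\e\ell^{-1}K_0$, so by (3.12) it is $O(\e/\ell)$. Since $\ell\leq\la t\ra$, (3.11)
yields $J_1\lesssim\e^{3/2}/\ell$. Together with (3.4) and $\xi_0=1+O(\e)$, this proves the last
two estimates in (3.3).

\vskip .1in
\noindent (e) {\it The size of $M$.} The function $K_1$ is integrable, so (3.11) and (3.12)
imply $K_0*|v|\lesssim1$. Then (3.10) and (3.4) give $|D(s_*)|\lesssim\sqrt\e$. We now use
(3.8) with $y_2=0$:
$$ d_t\leq-\tfrac34y^2d+C\sqrt\e\,y^2+C\sqrt\e\min(|y|,1)|v|,\qquad d|_{t=0}=O(\e).$$
Since $\min(|y|,1)e^{-3y^2t/4}\lesssim K_0(t)$, it follows that $d\lesssim\sqrt\e$. Finally
$U(0,t)=M(s_*,t)=O(\sqrt\e)$, and $M=U+O(\e)$ on $\Gamma$. This proves the first estimate in
(3.3). \hfill QED

\paragraph{Proposition 3.2} Assume (3.1), (3.2). For $0\leq\tau\leq2\e T$ there is a function
$Z(\tau)$, with Lipschitz derivative, such that
$$ \rho=\e e^{it+Z}(1+O(\e)),\qquad p-1=-i\e Z'+O(\e^2), \eqno(3.13)$$
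$$ Z''=\overline{G(\tau)}e^Z-|e^Z|^2+f,\qquad Z(0)=\log G(0),\quad Z'(0)=\alpha, \eqno(3.14)$$
where $\alpha=i(\Omega(p_0)-1)/2\e$ and $|f|\lesssim\sqrt\e\,\ell^{-2}$. For each $\tau$,
$f(\tau)$ depends continuously on $p_0$, on the open set of those $p_0$ for which (3.1), (3.2)
hold up to that time.

\paragraph{Proof} Let $\beta=s\bar g-\bar c$. Subtracting the equations for $M$ and $M_b$,
$$ -iD_t=(s^2+B+2\bar vM_b)D-\beta D^2-v+\bar vM_b^2.$$
The double and the simple pole at $s=p$ give the exact equations
$$ p_t=-i\beta(p)\rho,\qquad
\frac{\rho_t}\rho=i\left[p^2+B(p,t)+2\bar vM_b(p,t)-\bar g\rho-2\beta(p)D^\circ\right].
\eqno(3.15)$$
By (2.7), (3.2) and (3.3), $\beta(p)=2(\bar g-\bar\rho)+O(\e^{3/2})$, and the last three terms
in the bracket are $O(\e^2/\ell)$. Define continuous functions $z(\tau)$, $W(\tau)$ by
$$ \rho=\e\exp\big(it+\Theta(p,t)+z\big),\quad z(0)=\log G(0),\qquad
W=\frac{i(\Omega(p)-1)}{2\e}.$$
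At $s=p$ we have $\Theta_t=i(B-b)$, $\Theta_s=O(\e^2)$, $\Omega'=2+O(\e)$. The first of
equations (3.15) gives $W'=\Omega'(p)\beta(p)\rho/4\e^2$. Thus equations (3.15) become
$$ z'=W+e_1,\qquad W'=\bar Ge^z-|e^z|^2+e_2,\qquad
|e_1|\lesssim\frac\e\ell,\quad |e_2|\lesssim\frac{\sqrt\e}{\ell^2}.$$
Let $h'+h/\ell=e_1$, $h(0)=0$. Comparison with constants shows that $h=O(\e)$, and hence
$(h/\ell)'=O(\e\ell^{-2})$; at the corners of $\ell$ we take derivatives from the right. The
function $Z=z-h$ satisfies $Z'=W+h/\ell$, which implies (3.13) and (3.14). The error $f$ is an
explicit expression in $c,p,\rho,D^\circ,z,h$, and each of these depends continuously on $p_0$.
\hfill QED

\paragraph{Remark 3.1} A soliton of unit amplitude at a large distance $x_0$ from the boundary
has $|\rho|\approx2e^{-x_0}$. So the term $\bar Ge^Z$ can be read as the attraction exerted by
the driven boundary, and the term $-|e^Z|^2$ as the repulsion exerted by the mirror image of
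the soliton. In this picture the soliton makes infinitely many long excursions, and each pulse
in (1.7) is a return. The proofs do not rely on this picture.

\section{The Non-Periodic Solutions}

For $G=1$ and $f=0$ the differential equation in (3.14) has the solution $e^Z=V(\tau)$, where
$$V(u)=\frac2{1+u^2}.$$
We shall join infinitely many copies of it. The function $f$ is not known explicitly, and it
depends on the initial datum, so we allow an arbitrary error which depends on $\alpha$.

\paragraph{Proposition 4.1} There exist $\sigma_0>0$, $A_0\geq2$, $\theta\in[-\pi,\pi]$,
depending only on $P$, with the following property. Let $0<\sigma\leq\sigma_0$ and
$n_j-n_{j-1}\geq1/\sigma$. Let $f(\tau,\alpha)$, $\tau\geq0$, $|\alpha|\leq2$, be measurable in
$\tau$ and continuous in $\alpha$, with $|f|\leq\sigma^2\ell^{-2}$. Then there exist $\alpha$,
and numbers $\tau_j$ satisfying (1.6), such that the solution of (3.14) with
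$f=f(\cdot,\alpha)$ exists for all $\tau\geq0$ and
$$ |e^Z|\leq\frac{A_0}{\ell^2},\qquad |Z'|\leq A_0,\qquad
|e^Z-V(\delta)|\leq\frac{A_0\sigma}\ell,\qquad \delta=\min_j|\tau-\tau_j|. \eqno(4.1)$$

\paragraph{Proof} Convolution with $V$ multiplies $e^{in\tau}$ by $2\pi e^{-|n|}$. Hence
$$ \mathcal M(\vartheta)=\int_{-\infty}^\infty V(u)\re P'(u+\vartheta)du$$
is a nonzero real trigonometric polynomial with zero mean. Let $\theta$ be a point where it
passes from negative to positive values. Fix $\theta_-<\theta<\theta_+$, within $1/2$ of
$\theta$, such that $\mathcal M(\theta_-)<0<\mathcal M(\theta_+)$. We take as parameters
$\alpha$ and the numbers $\theta_j\in[\theta_-,\theta_+]$, $j\geq1$, and we put $\tau_0=-1$,
$\tau_j=2\pi n_j+\theta_j$. Then $1+\delta\asymp\ell$.

\vskip .1in
\noindent (a) {\it The approximate solution.} On the interval $(\tau_{j-1},\tau_j)$, of length
$L\geq1/\sigma$, define $r$ by
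$$ \frac1r=\frac{1-\kappa\cos\lambda u}{\lambda^2}
=\frac1{1+\kappa}+\kappa\frac{1-\cos\lambda u}{\lambda^2},\quad
\lambda=\frac{2\pi}L,\quad \kappa=\sqrt{1-\lambda^2}, \eqno(4.2)$$
where $u=\tau-\tau_{j-1}$. Then $(\log r)''=r-r^2$, and $r'=0$ at both ends. Also
$r\asymp\ell^{-2}$ and $|r'|\lesssim\ell^{-3}$. If $u$ is instead measured from the nearer end,
then $1/r=1/V(u)+O(\lambda^2\ell^4)$ and $(1/r)'=u+O(\lambda^2\ell^3)$. Since
$\lambda\lesssim\min(\sigma,1/\ell)$, this gives
$$ r=V(u)+O(\sigma\ell^{-1}),\qquad r'=V'(u)+O(\sigma\ell^{-2}). \eqno(4.3)$$

\noindent (b) {\it A solution with jumps.} Write $Z=\log r+\psi$, $\psi=\psi_1+i\psi_2$.
Between the points $\tau_j$, the differential equation (3.14) is equivalent to
$$ \psi_1''=(r-2r^2)\psi_1+\re\mathcal N,\qquad \psi_2''=r\psi_2+\im\mathcal N,$$
$$ \mathcal N=r(e^\psi-1-\psi)-r^2(e^{2\psi_1}-1-2\psi_1)+\sigma\bar Pre^\psi+f(\cdot,\alpha).$$
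We require that $\psi(0)=\log G(0)-\log r(0)$, which is $O(\sigma)$ because $V(1)=1$; that
$\psi_1'(\tau_j\pm0)=0$ for $j\geq1$; and that $\psi_2$ be bounded and $C^1$ on $[0,\infty)$.
The function $\psi_1$ is allowed to jump at the points $\tau_j$.

For $\|\psi\|_\infty\leq1$ we have $\ell^2|\mathcal N|\lesssim\sigma+\|\psi\|_\infty^2$, with
Lipschitz constant $O(\sigma+\|\psi\|_\infty)$. By Proposition A.1 and the contraction
principle, the problem has a unique solution in a ball $\|\psi\|_\infty\leq C\sigma$, and
$$ |\psi|+\ell|\psi'|\lesssim\sigma. \eqno(4.4)$$
Thus (4.1) holds, and $Z'(0)=-1+O(\sigma)$.

The numbers $Z'(0)$ and $Z(\tau_j\pm0)$ depend continuously on
$(\alpha,\theta_1,\theta_2,\cdots)$ in the product topology. Indeed, along a convergent
sequence of parameters the functions $\psi,\psi',\psi''$ are bounded. After an affine
identification of corresponding intervals, a subsequence therefore converges in $C^1$ on each
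interval. Any such limit solves the limiting problem and lies in the same ball, so it is the
unique solution of that problem.

\vskip .1in
\noindent (c) {\it Removal of the jumps.} Let $Z_1=\re Z$ and
$\mathcal E=\frac12(Z_1')^2-e^{Z_1}+\frac12e^{2Z_1}$. Between the jumps,
$$ \mathcal E'=Z_1'e^{Z_1}\big[\re(\bar Ge^{i\psi_2})-1\big]+Z_1'\re f
=\sigma r'\re P+O(\sigma^2\ell^{-3}),$$
by (4.4). At the midpoint of each interval $\mathcal E=O(L^{-2})=O(\sigma^2)$. We integrate
between the two midpoints adjacent to $\tau_j$, and use (4.3) and the periodicity of $P$. For
the jump $\mathcal E_j=\mathcal E(\tau_j+0)-\mathcal E(\tau_j-0)$ this gives
$$ \mathcal E_j=-\sigma\int_{-\infty}^\infty V'(u)\re P(u+\theta_j)du+O(\sigma^2)
=\sigma\mathcal M(\theta_j)+O(\sigma^2). \eqno(4.5)$$

Consider the map which replaces $\alpha$ by $Z'(0)$, and each $\theta_j$ by the point of
$[\theta_-,\theta_+]$ nearest to $\theta_j-\mathcal E_j$. It is a continuous map of the compact
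convex set $\{|\alpha|\leq2\}\times[\theta_-,\theta_+]^{\mathbb N}$ into itself, so by the
Schauder--Tychonoff theorem it has a fixed point. For small $\sigma$, (4.5) shows that
$\mathcal E_j>0$ if $\theta_j=\theta_+$, and that $\mathcal E_j<0$ if $\theta_j=\theta_-$.
Hence at the fixed point every $\theta_j$ is an interior point, and every $\mathcal E_j$
vanishes.

On both sides of $\tau_j$ we have $Z_1'=0$ and $e^{Z_1}=2+O(\sigma)$. In this range
$\mathcal E$ is a strictly increasing function of $Z_1$. Therefore $Z_1$ has no jump, and $Z$
is a $C^1$ solution of (3.14) on $[0,\infty)$. \hfill QED

\paragraph{Proof of Theorem 1.1} Take $\sigma_0,A_0,\theta$ from Proposition 4.1 and $c_b$ from
Proposition 2.2. Let $A=A_0+1$. Choose $\e$ so small that the results of sections 2 and 3 hold,
that $\sqrt\e\leq\sigma$, and that the error in Proposition 3.2 satisfies
$|f|\leq\sigma^2\ell^{-2}$.

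For $|\alpha|\leq2$ let $p_0=1-i\e\alpha+O(\e^2)$ be the root near $1$ of
$\Omega(p_0)=1-2i\e\alpha$, and consider the corresponding solution of (1.1), (1.2). Let
$[0,T_\alpha)$ be the maximal interval on which (3.1), (3.2) hold, and on this interval put
$$ a(t,\alpha)=\frac1\e\max_{[0,t]}\,\max\big(|p-1|,\ \ell^2|\rho|\big).$$
Then $T_\alpha>0$ and $a(0,\alpha)<A$. By Proposition 3.1 the inequalities (3.1) hold with a
uniform margin. Hence, if $T_\alpha$ is finite, it is (3.2) that fails at $T_\alpha$, and
$a\to2A$ as $t\to T_\alpha$.

Let $\chi$ be a continuous function with values in $[0,1]$, equal to $1$ on $[0,A]$ and to $0$
on $[3A/2,\infty)$. Define $\tilde f(\tau,\alpha)=\chi(a(t,\alpha))f(\tau)$ for $t<T_\alpha$,
and $\tilde f=0$ for $t\geq T_\alpha$. This function is continuous in $\alpha$. For
$t<T_\alpha$ this follows from Proposition 3.2. For $t\geq T_\alpha$ we have $a>3A/2$ at some
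time before $T_\alpha$; the same is true for nearby values of $\alpha$, so
$\tilde f(\tau,\cdot)$ vanishes near $\alpha$.

Apply Proposition 4.1 to $\tilde f$, and fix the resulting $\alpha$. As long as $a\leq A$ we
have $\tilde f=f$. By uniqueness for the initial value problem (3.14), the function $Z$ of
Proposition 3.2 then coincides with the solution of Proposition 4.1. But in that case (3.13)
and (4.1) give $a\leq A_0+O(\e)<A$. Hence $a$ never reaches $A$, $T_\alpha=\infty$, and (3.3),
(3.13), (4.1) hold for all $t\geq0$. Thus
$$ q_x(0,t)-c_b(t)=2\rho+O(\e^{3/2}/\ell)=2\e e^{it}V(\delta)+O(\sigma\e/\ell),$$
which is (1.7). \hfill QED

\paragraph{Proof of Corollary 1.2} We may assume that $\sigma_0$ has been chosen so that
$C\sigma_0\leq1/4$.

(a) Let $\varphi\geq0$ be smooth, supported in $[0,1]$, and of integral $1$. Set
$$\tilde v(t)=\int\varphi(t')e^{-it'}v(t+t')dt'.$$
If $c$ is asymptotically almost periodic, then so is $\tilde v$. The same is true if
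$t\mapsto q(\cdot,t)\in C[0,X]$ is asymptotically almost periodic. Indeed, if $\chi(x)$ is
smooth, equals $1$ near $0$, and vanishes for $x\geq X$, then (1.1) gives
$$ c=i\frac d{dt}\int_0^Xq\chi dx+\int_0^X(q\chi''+2|q|^2q\chi)dx,$$
and in $\tilde v$ the time derivative can be moved onto $\varphi(t')e^{-it'}$.

By (1.5) the gaps $n_j-n_{j-1}$ are unbounded. So by (1.7), $\tilde v$ is arbitrarily small on
arbitrarily long and arbitrarily late intervals. Its almost periodic part must then vanish,
that is, $\tilde v\to0$. But (1.7) also gives $|\tilde v(\tau_j/2\e)|\geq3\e$ for all $j\geq1$,
which is a contradiction.

(b) Fix an integer $K\geq1/\sigma$. All sequences with $n_j-n_{j-1}\in\{Kj,Kj+1\}$ are
admissible. Suppose that two of them first differ at the index $j$. At the point $\tau_j$ of
the first solution, $\delta=0$ for that solution and $\delta\geq2\pi-1$ for the other. By (1.7)
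the two Neumann values differ there by at least $3\e$. The first $J$ gaps can be chosen in
$2^J$ ways, and the first $J$ pulses occur before a time $C_2J^2$, where $C_2$ depends only on
$g$. This gives the required number of points. Two of these $2^J$ points of the disc are at
distance $O(\e2^{-J/2})$, which proves the last statement. \hfill QED

\paragraph{Remark 4.1} Keep $n_1,\cdots,n_J$ fixed and let $n_{J+1}\to\infty$. Along a
subsequence $p_0$ and $\tau_1,\cdots,\tau_J$ converge, and (1.7) passes to the limit, with
$\delta$ the distance to a finite set. For the limiting solution $q_x(0,t)-c_b(t)=O(1/t)$. Thus
the same boundary datum, and the same disc of initial data, also produce asymptotically
periodic Neumann values, after any prescribed finite number of pulses and with arbitrarily long
transients.

\section{Discussion and Generalisations}

For the linear equations of [1] the global relation eliminates the unknown boundary value. For
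equation (1.1) we have used it instead as an evolution equation for that value, and we have
found that this evolution can carry an infinite amount of information about the initial datum.
Consequently no class of periodic, finite genus, or almost periodic functions describes the
large $t$ behaviour of all Neumann values, even if the Dirichlet datum is a small sum of two
exponentials and the initial datum is a Schwartz function. The periodicity hypothesis of [5],
[6] is a genuine restriction on the solution. We end with some remarks.

1. The scaling $q\mapsto aq(ax,a^2t)$ transfers the results to any positive carrier frequency,
or alternatively to any prescribed period of $g$.

2. The initial data are found by a fixed point argument, and we expect them to be exceptional.
We make no claim about typical initial data, or about $q_0=0$. The single exponential
$\sigma=0$ is not covered either, since the leading term of (4.5) is then absent.

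3. The second condition in (1.5) enters the proof of Theorem 1.1 only through (3.12). It
controls the slow waves, with $s$ close to $s_*$, which the pulses leave behind. It forces the
pulses to have zero density, so Corollary 1.2(b) does {\it not} assert positive topological
entropy. Whether the condition can be removed remains open.

4. Proposition 3.1 does not use the explicit form of the reduced equation. It needs a periodic
background, a contour through the critical point of its Floquet exponent, and the rotational
symmetry at that point. We therefore expect the same scheme to apply to several poles, and to
other equations with a $2\times2$ Lax pair.

\section*{Appendix -- Two Linear Boundary Value Problems}

\paragraph{Proposition A.1} Let $r$ be given by (4.2), where all the lengths $L$ are
sufficiently large. Let $a$ and $F$ be real, with $|a|\leq1$ and $|F(\tau)|\leq\ell^{-2}$. Each
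of the following problems on $[0,\infty)$ has a unique solution with $\psi(0)=a$:
$$ \psi''=(r-2r^2)\psi+F\ \ \mbox{for}\ \tau\neq\tau_j,\qquad \psi'(\tau_j\pm0)=0,\quad j\geq1;
\eqno(A.1)$$
$$ \psi''=r\psi+F,\qquad \psi\ \mbox{bounded and}\ C^1. \eqno(A.2)$$
In both cases $|\psi|+\ell|\psi'|\lesssim1$.

\paragraph{Proof} It suffices to bound $\psi$. For then $|\psi''|\lesssim\ell^{-2}$, and
interpolation on intervals of length $\asymp\ell$ bounds $\ell\psi'$.

For (A.2), solve the equation on $[0,T]$ with $\psi(T)=0$. Since $r>0$, the maximum principle
gives $|\psi|\leq\max(1,\sup|F|/r)$, and we let $T\to\infty$. The solution is unique, because a
nonzero homogeneous solution with $\psi(0)=0$ is, up to sign, convex and increasing, and hence
unbounded.

For (A.1), consider one interval $0\leq u\leq L$, on which $\ell\asymp1+\min(u,L-u)$. The
function (4.2) solves $(\log r)''=r-r^2$ for every $\kappa\in(0,1)$, with
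$\lambda=\sqrt{1-\kappa^2}$. Differentiating with respect to $\kappa$ we obtain the homogeneous
solution
$$ \phi(u)=r\,\partial_\kappa\frac1r=r\left[-\frac1{(1+\kappa)^2}+\frac{1-\cos\lambda u}{\lambda^2}
+\frac{\kappa^2}{\lambda^4}\big(2-2\cos\lambda u-\lambda u\sin\lambda u\big)\right].$$
The function $2-2\cos x-x\sin x$ has a zero of order four at $0$ and a simple zero at $2\pi$.
Hence
$$ |\phi(u)|\lesssim\frac{\la u\ra^3}\ell,\qquad \phi(L-1)\asymp L^3. \eqno(A.3)$$
Also $\phi(0)=-1/(1+\kappa)$, $\phi'(0)=0$, and $\phi'(L)=-(1+\kappa)\kappa^2L/\lambda^2$. Since
$r(L-u)=r(u)$, a second homogeneous solution is $\tilde\phi(u)=\phi(L-u)$. The Wronskian is
$\mathcal W=\phi\tilde\phi'-\phi'\tilde\phi=-\kappa^2L/\lambda^2$, so $|\mathcal W|\asymp L^3$.
The unique solution with $\psi'=0$ at both ends is
$$ \psi(u)=\frac1{\mathcal W}\left[\tilde\phi(u)\int_0^u\phi Fdu'
+\phi(u)\int_u^L\tilde\phi Fdu'\right].$$
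By (A.3), $\int_0^u|\phi F|du'\lesssim\la u\ra^3\ell^{-2}$. So the first term is
$O(\la L-u\ra^3\la u\ra^3L^{-3}\ell^{-3})=O(1)$, and the second term is bounded by symmetry.

On the first interval $[-1,\tau_1]$ we extend $F$ by zero to $[-1,0]$ and solve as above. We
then add the multiple of $\tilde\phi$ which makes $\psi=a$ at $\tau=0$, that is, at $u=1$. By
(A.3), $\tilde\phi/\tilde\phi(1)$ is bounded. The solution is unique because
$\tilde\phi(1)\neq0$. \hfill QED

\end{document}
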